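\documentclass[11pt,a4paper]{amsart}
\usepackage{fullpage,amsmath,amssymb,mathrsfs,enumitem,hyperref}
\setlist[enumerate,1]{label=(\roman*),leftmargin=*}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{introthm}{Theorem}
\newtheorem{introdef}[introthm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Qp}{\overline{\Q}_p}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\WD}{\mathrm{WD}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\rig}{\mathrm{rig}}
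\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\bB}{\mathbf B}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathscr S}
\newcommand{\cE}{\mathscr E}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fz}{\mathfrak z}
\DeclareMathOperator{\ad}{ad}

\title{$p$-adic rigidity of supercuspidal eigenforms in arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Conti's rigidity theorem states that a $p$-adic family of $p$-supercuspidal eigenforms interpolating a Frobenius eigenvalue has complex multiplication, if $p>3$ and the residual representation satisfies two conditions. We show, for every $p$ and with no residual condition, that no such family exists. We extend this, and the resulting classification of families, to regular algebraic cuspidal representations of $\GL_n$ over CM and totally real fields. We then weaken the notion of family. If only a parameter of a potential triangulation is bounded, large gaps between the weights force the Hodge filtration to split, with an explicit constant that is optimal when $n+1$ is prime. Finally, we determine exactly when a single local supercuspidal representation is infinitesimally rigid, and deduce global rigidity for Hilbert and conjugate self-dual eigenforms.
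\end{abstract}

\maketitle

\section*{Introduction}

Fix a prime $p$ and a positive integer $N$ not divisible by $p$. All our eigenforms are cuspidal.

An eigenform of tame level $N$ with non-zero $U_p$-eigenvalue moves in a Hida or Coleman family, and these families glue to the eigencurve \cite{CM,Buz}. Twisting by Dirichlet characters of $p$-power conductor produces all the eigenforms of infinite slope, except those that are supercuspidal at $p$. In order to ask whether these move as well, Conti replaces the $U_p$-eigenvalue by an eigenvalue of Frobenius on Fontaine's $D_{\mathrm{pst}}$. Such an eigenvalue is \emph{admissible} if it occurs on a line stable under monodromy.

\begin{introdef}[{\cite[Definition 1]{Con}}]\label{deffam}
A \emph{family} is a sequence of distinct eigenforms $f_i$ of tame level $N$, with admissible Frobenius eigenvalues $\varphi_i$, such that the eigensystems away from $Np$ converge uniformly and the $\varphi_i$ converge in $\C_p^\times$.

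An \emph{affinoid family} consists of an integral affinoid $U$ of positive dimension, a continuous pseudorepresentation $t_U\colon G_{\Q,Np}\to\cO(U)$, a unit $\Phi\in\cO(U)^\times$, and a Zariski dense set $S$ of points at which $(t_U,\Phi)$ comes from an eigenform of tame level $N$ and an admissible Frobenius eigenvalue. The map from $U$ to the pseudodeformation space must be finite onto its image.
\end{introdef}

The main result of \cite{Con}, Theorem 2 there, says that an (affinoid) family of $p$-supercuspidal eigenforms has complex multiplication (CM). It assumes that $p>3$, that the residual representation is not induced from $\Q(\sqrt p)$, and a further condition if $p=5$. The residual conditions come from a variant of a theorem of Balasubramanyam, Ghate and Vatsal \cite{BGV}. The other main input, a theorem of Berger and Chenevier \cite{BeCh}, confines the argument to two-dimensional representations of $G_{\Q_p}$. Our first result removes the hypotheses and strengthens the conclusion.

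\begin{introthm}[cf. Theorem \ref{gl2}]\label{A}
Let $p$ be any prime. No family or affinoid family has infinitely many $p$-supercuspidal members. Up to finitely many terms, a family is a finite union of twists of Hida or Coleman families. An affinoid family is a twist of one pulled back from the eigencurve.
\end{introthm}

The same phenomenon occurs in every rank. Call a set of Galois representations \emph{bounded} if their traces are specializations of a pseudorepresentation over one affinoid. For a de Rham representation $\rho$ of a $p$-adic field, the \emph{slope} $h(\rho)$ is the largest difference between corresponding slopes of its Newton and Hodge polygons. It stays bounded when the normalized Frobenius eigenvalues converge in $\C_p^\times$. A \emph{gap} is a difference between consecutive Hodge--Tate weights at one embedding.

\begin{introthm}[cf. Theorem \ref{gln}]\label{B}
Let $F$ be a CM or totally real field. Let $\cS$ be a bounded set of regular algebraic cuspidal representations of $\GL_n(\mathbb A_F)$, of bounded tame level and of bounded slope at the $p$-adic places. Then $\cS$ is a finite union of subsets on each of which the cuspidal support at $p$ is constant up to unramified twists, and the gaps inside each supercuspidal block are constant. Up to twist, only finitely many members of $\cS$ are essentially square-integrable at all $p$-adic places.
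\end{introthm}

Thus the weights can only vary as they do on the parabolic eigenvarieties of Loeffler \cite{Loe} and Breuil--Ding \cite{BD}.

Theorem \ref{A} may seem to conflict with the supercuspidal CM families of \cite[Section 7.2]{Con}. The function $\Phi$ used there takes $p$-adic unit values, so it does not interpolate a Frobenius eigenvalue. It interpolates the first parameter of a critical triangulation over a quadratic extension. To include such examples, we introduce the \emph{potential slope} $s(\rho)$: the least normalized valuation of the first parameter of a triangulation, critical or not, over any finite extension. Call $\rho$ \emph{supercuspidal} if it is de Rham with irreducible Weil--Deligne representation. Then $s(\rho)\le h(\rho)$, and $s(\rho)=0$ in the CM examples. We say that $\rho$ is \emph{partially induced} if, at some embedding, its Hodge filtration decomposes along a system of imprimitivity of the Weil--Deligne representation (Definition \ref{partind}). In dimension 2 over $\Q_p$ this just means that $\rho$ is induced.

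\begin{introthm}[cf. Theorem \ref{split}]\label{C}
Let $K$ be a $p$-adic field and $\rho\colon G_K\to\GL_n(\Qp)$ a supercuspidal representation. If some gap is larger than $n(n+1)[K:\Q_p]\,s(\rho)$, then $\rho$ is partially induced. If every gap is, then $\rho$ is induced from a character.
\end{introthm}

This is a pointwise counterpart, for all $n$ and $K$, of the local result \cite[Theorem 8.2]{Con}. For a $p$-supercuspidal newform of weight $k\ge2$, it says that the potential slope is either $0$ or at least $(k-1)/6$. The constant in Theorem \ref{split} is optimal whenever $n+1$ is prime (Example \ref{sharp}).

Our last result needs one classical point, in place of a dense set of them. It concerns deformations over Artinian rings that keep a crystalline period, up to twist, over a finite extension. We say that these have \emph{potentially finite slope}.

\begin{introthm}[cf. Theorems \ref{infloc} and \ref{infglob}]\label{D}
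A supercuspidal representation of $G_K$ is partially induced if and only if it has a deformation of potentially finite slope that is not de Rham up to twist. If a regular algebraic Hilbert eigenform is supercuspidal and not partially induced at every $p$-adic place, then its deformations of potentially finite slope at $p$ are all constant up to twist.
\end{introthm}

We do not prove that the locally induced forms allowed by Theorem \ref{C} have CM. That is a question of Greenberg type, for which see \cite{GV,CS} and the introduction of \cite{CPT}. It does not arise for the families of Definition \ref{deffam}.

We sketch the proofs. The starting point is the elementary and well-known fact that all Frobenius eigenvalues of a supercuspidal representation have the same valuation. Bounded slopes therefore force bounded gaps. It remains to bound the level at $p$ on an affinoid. For bounded weights this is due to Berger and Colmez \cite{BeCo}; in general we deduce it from the relation between ramification and radii of convergence \cite{Ked,Mar}. For Theorems \ref{C} and \ref{D} we borrow from \cite{BeCh} the idea of comparing a triangulation with its Galois conjugates. The potential slope measures how far the Hodge filtration is from containing its proportional share of these conjugates, and a counting argument bounds this defect from below. The passage from local to global rigidity through an adjoint Selmer group follows Kisin \cite{Kis} and Bella\"iche--Chenevier \cite{BC}, and uses the vanishing theorems of Newton and Thorne \cite{NT}.

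Section \ref{seccomb} contains the counting argument and Section \ref{secbdd} the bound on the level. Sections \ref{secslope} and \ref{secdef} prove the local theorems. Section \ref{seccm} shows that Theorem \ref{A} fails if $\Phi$ may vanish, which settles a question raised in \cite[Section 6.3]{Con}. The global theorems are in Section \ref{secglob}.

\subsection*{Notations and conventions}
Representations and pseudorepresentations are continuous, and $v_p(p)=1$. For a $p$-adic field $L$ we write $L_0$ for its maximal unramified subfield, $f_L=[L_0:\Q_p]$, $\varpi_L$ for a uniformizer and $I_L$ for the inertia group. Fontaine's functors are covariant, and \emph{weights} are the jumps of the filtration on $D_\dR$. The representation attached to a newform of weight $k$ is normalized to have weights $0,k-1$, so that its Frobenius eigenvalues are those of \cite{Con}. For a de Rham $\rho$, we write $\WD(\rho)$ for the associated representation of the Weil group. Its restriction to inertia is the \emph{type} of $\rho$, and $\rho$ is semistable over $L$ if and only if the type is trivial on $I_L$.

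\setcounter{tocdepth}{1}
\tableofcontents

\section{A combinatorial lemma}\label{seccomb}

Let $W$ be an irreducible projective representation, of dimension $n$, of a finite group $\Delta$. A \emph{system of blocks} is a decomposition $W=\bigoplus_aW_a$ into non-zero subspaces permuted by $\Delta$. We allow a single block. Fix a line $\ell\subset W$, with orbit $\Omega$. The \emph{defect} of a subspace $U\subset W$ is
\[ e(U)=\dim U-n\,\frac{\#\{\lambda\in\Omega\mid\lambda\subset U\}}{\#\Omega}. \]

\begin{lemma}\label{comb}
There is a system of blocks such that $e(U)=0$ if $U$ is a sum of blocks, and $e(U)\ge 1/(n+1)$ otherwise.
\end{lemma}

\begin{proof}
The lines of $\Omega$ span $W$. A \emph{circuit} is a minimal dependent subset of $\Omega$. Being equal or lying in a common circuit is an equivalence relation on $\Omega$, and $W$ is the direct sum of the spans $W_a$ of its classes $\Omega_a$ \cite[Chapter 4]{Oxl}. The group $\Delta$ permutes the classes transitively. The stabilizer of $\Omega_a$ acts transitively on $\Omega_a$ and irreducibly on $W_a$, and $\dim W_a/\#\Omega_a=n/\#\Omega$. If $e_a$ is the defect for $(W_a,\Omega_a)$, we get
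\[ e(U)=\Big(\dim U-\sum_a\dim(U\cap W_a)\Big)+\sum_ae_a(U\cap W_a). \]
We may therefore assume that there is one class and that $u=\dim U$ satisfies $0<u<n$. We must show that $e=e(U)$ is at least $1/(n+1)$. Note that $\#\Omega\ge n+1$, since $\Omega$ spans $W$ and contains a circuit. Let $m$ be the number of lines of $\Omega$ in $U$.

If $u=1$, then $e\ge1-n/\#\Omega\ge1/(n+1)$.

If $(n,u)=(3,2)$, then $U$ has at least three translates, by irreducibility. Two of them share at most one line. Hence $3m-3\le\#\Omega$, and $e\ge1-3/\#\Omega\ge1/4$.

There remains the case $n\ge4$, $u\ge2$. For any set $B\subset\Omega$ of $n$ independent lines, transitivity gives
\begin{equation}\label{avg}
e=\frac1{\#\Delta}\sum_{\gamma\in\Delta}\big(u-\#\{\lambda\in B\mid\lambda\subset\gamma U\}\big),
\end{equation}
an average of non-negative integers. Given $\lambda\ne\lambda'$ in $\Omega$, take a circuit $C$ containing both, and extend $C\setminus\{\lambda\}$ to such a set $B$. If $\gamma U$ contains $\lambda$ and is spanned by members of $B$, then it contains $\lambda'$. By \eqref{avg}, the proportion of $\gamma$ with $\lambda\subset\gamma U$ and $\lambda'\not\subset\gamma U$ is at most $e$. Averaging over $(\lambda,\lambda')\in\Omega^2$ gives $q(1-q)\le e$, where $q=m/\#\Omega=(u-e)/n$. Thus
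\[ (u-e)(n-u+e)\le n^2e. \]
Suppose $e<1/(n+1)$. The two factors on the left have sum $n$ and are at least $1+e$. So their product is at least $(1+e)(n-1-e)\ge n-1+e$, using $n\ge4$. This gives $n-1\le(n^2-1)e$, a contradiction.
\end{proof}

\section{Bounded sets of Galois representations}\label{secbdd}

\begin{defin}
A set of representations $G\to\GL_n(\Qp)$ of a profinite group is \emph{bounded} if there are an affinoid $X$ over $\Q_p$ and a pseudorepresentation $G\to\cO(X)$ whose specializations at $\Qp$-points include all their traces.
\end{defin}

\begin{lemma}\label{cauchy}
Let $G$ be the Galois group of the maximal extension of a number field unramified outside a finite set. A sequence of representations $G\to\GL_n(\Qp)$ whose traces converge uniformly in $\C_p$ is bounded.
\end{lemma}

\begin{proof}
By Newton's identities, the characteristic polynomials converge uniformly. Finite sets are bounded, so we may assume that they all have the same reduction. The corresponding universal pseudodeformation ring $R$ is Noetherian, and is topologically generated by the coefficients of the characteristic polynomials \cite[Section 3]{Che}. Let $x_i\colon R\to\Qp$ be our points and $y_1,\dots,y_m$ generators of the maximal ideal. For each $j$, the sequence $(x_i(y_j))_i$ is Cauchy with terms of absolute value less than 1. Hence $\sup_{i,j}|x_i(y_j)|<1$, and the $x_i$ lie in an affinoid of the generic fiber of $R$.
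\end{proof}

The next statement is in \cite{BeCo} when the weights are bounded. We need it without this restriction, so we include a proof.

\begin{prop}\label{level}
Let $K$ be a $p$-adic field. The members of a bounded set of de Rham representations of $G_K$ are all semistable over one finite extension of $K$. In particular, only finitely many types occur.
\end{prop}

\begin{proof}
The type only depends on the semisimplification, so we may assume that our representations are semisimple. By \cite[Lemma 7.8.11]{BC}, a pseudorepresentation on a reduced affinoid becomes, after a finite cover and a blow-up, the trace of a locally free family whose fibers are semisimple over a dense Zariski open subset. By Noetherian induction, it suffices to treat the de Rham fibers $V_x$ of a free family $V$ over an affinoid $X$. Inducing, we may assume that $K=\Q_p$.

Put $H=\ker\chi_\cyc$ and $\Gamma=\Z_p^\times$. Let $D$ be the $(\varphi,\Gamma)$-module of $V$, whose formation commutes with specialization \cite[Theorem 2.2.17]{KPX}. It is defined over $X\times\{r_0\le|T|<1\}$ for some $r_0>p^{-1/(p-1)}$. Let $D_0$ be the Banach module of its sections over $X\times\{|T|=r_0\}$. By \cite[Proposition 2.2.14]{KPX},
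\begin{equation}\label{gamma}
\|\gamma-1\|_{D_0}\to0\quad\text{as }\gamma\to1\text{ in }\Gamma .
\end{equation}

\emph{Step 1: radii of convergence.} Let $\nabla$ be the derivative of the action of $\Gamma$. Then $((1+T)\log(1+T))^{-1}\nabla$ is a connection above $d/dT$ on $D_x[1/\log(1+T)]$, compatible with $\varphi$. Let $R_x(r)\le r$ be its generic radius of convergence on $|T|=r$. Express $\nabla$ by a matrix on a finite set of generators of $D_0$. Its entries are bounded independently of $x$, so $R_x(r_0)$ has a positive lower bound independent of $x$.

The map $T\mapsto(1+T)^p-1$ sends the open disc of radius $R$ about a generic point of absolute value $r$ into the open disc of radius $\max(R/p,R^p)$ about a generic point of absolute value $r^p$. Pulling back solutions gives
\[ R_x(r)\ge\min\big(pR_x(r^p),\,R_x(r^p)^{1/p}\big)\qquad(r^p\ge r_0). \]
The increasing function $R\mapsto\min(pR,R^{1/p})$ equals $pR$ below $p^{-p/(p-1)}$, and $R^{1/p}$ above. Iterating, we find $c>0$, independent of $x$, with $R_x(r_0^{1/p^m})\ge c^{1/p^m}$ for all large $m$.

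\emph{Step 2: the type on $H$.} Identify $H$ with the Galois group of the field of norms $\F_p((T))$. If $V_x$ is de Rham, Berger's differential equation $N_\dR(V_x)$ agrees with $D_x$ after inverting $\log(1+T)$. Its finite monodromy is the restriction of the type to $H\cap I_{\Q_p}$ \cite{Ber02,Ber08,Mar}. If $b_x$ is the highest ramification break of this restriction, the theorem of Christol--Mebkhout, Crew, Matsuda and Tsuzuki gives $R_x(r)=r^{1+b_x}$ for $r$ near 1 \cite[Section 5.4]{Ked}. By Step 1, $r_0^{1+b_x}\ge c$, so $b_x$ is bounded.

Restrict $\WD(V_x)$ to the Weil group of $\F_p((T))$. After semisimplifying and making unramified twists of the constituents, its image is finite. By Jordan's theorem it becomes a sum of characters over a Galois extension of bounded degree and bounded highest break. There are finitely many such extensions, since their discriminants are bounded, and the characters have bounded conductor. By local class field theory, one open subgroup of $H\cap I_{\Q_p}$ acts trivially on all the types. Choose a finite Galois extension $L/\Q_p$ such that $H\cap I_L$ does so.

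\emph{Step 3: the cyclotomic direction.} On $I_L$, the type of $V_x$ is now a sum of characters $\psi\circ\chi_\cyc$, with $\psi$ of finite order on $\Gamma$. For such a $\psi$, the twist $V_x\otimes\psi^{-1}$ has non-zero $D_{\st,L}$, hence non-zero $D_{\cris,L}$. Let $D'$ be the $(\varphi,\Gamma)$-module of $V'=\Ind_{G_L}^{G_{\Q_p}}(V|_{G_L})$, and define $r_0'$ and $D_0'$ as before. By Shapiro's lemma $D_\cris(V'_x\otimes\psi^{-1})\ne0$. Recall that $D_\cris=D_\rig[1/\log(1+T)]^\Gamma$ \cite{Ber02}. Taking a Frobenius eigenvector and clearing denominators, we find, after a finite extension of scalars, a non-zero $v\in D'_x$ with
\[ \varphi(v)=\alpha v,\qquad\gamma(v)=\psi(\gamma)\gamma^av\quad(\gamma\in\Gamma), \]
for some scalar $\alpha$ and integer $a$.

A priori $v$ converges on some annulus $r\le|T|<1$. The standard left inverse of $\varphi$ sends sections on this annulus to sections on $\max(r^p,r_0')\le|T|<1$, and sends $\alpha v$ to $v$. Hence $v$ converges on $r_0'\le|T|<1$. Its image in the fiber of $D_0'$ at $x$ is non-zero, as annuli are connected. Using \eqref{gamma} for $D'$, choose $m\ge2$ such that $\gamma=1+p^m$ satisfies $\|\gamma-1\|_{D_0'}\le p^{-2}$. Then $\psi(\gamma)\gamma^a\equiv1\pmod{p^2}$, so the root of unity $\psi(\gamma)$ is 1. Therefore every de Rham $V_x$ is semistable over $L(\mu_{p^m})$.
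\end{proof}

\section{Slopes of supercuspidal representations}\label{secslope}

\subsection{Frobenius slopes}
Let $K$ be a $p$-adic field of degree $d$, and $\rho\colon G_K\to\GL(V)$ a de Rham representation of dimension $n$ over $\Qp$. For $\tau\colon K\to\Qp$, let $k_{\tau,1}\le\dots\le k_{\tau,n}$ be its weights, and put $\bar k_j=\frac1d\sum_\tau k_{\tau,j}$. The \emph{gaps} are the numbers $k_{\tau,j+1}-k_{\tau,j}$.

Let $L/K$ be a finite Galois extension over which $\rho$ is semistable, and put $D=D_{\st,L}(\rho)$. The \emph{Frobenius eigenvalues} over $L$ are the $n$ eigenvalues of $\varphi^{f_L}$ on $D$. Their valuations, divided by $f_L$, are the Newton slopes $\nu_1\le\dots\le\nu_n$. These do not depend on $L$. By weak admissibility, $\nu_1\ge\bar k_1$ and $\sum\nu_j=\sum\bar k_j$. We define
\[ h(\rho)=\max_j|\nu_j-\bar k_j|. \]
Given any ordering $(\varphi_j)_j$ of the Frobenius eigenvalues, the normalized eigenvalues are
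\[ \varphi_j\prod_{\sigma\colon L\to\Qp}\sigma(\varpi_L)^{-k_{\sigma|_K,j}}. \]
If their valuations lie in $[-h,h]$, then $h(\rho)\le h$, because sorting two tuples does not increase their distance in the supremum norm.

\begin{lemma}\label{isoclinic}
The Newton slopes contributed by an irreducible constituent of $\WD(\rho)$ are equal. If $\nu_{j+1}-\nu_j\le c$, then $k_{\tau,j+1}-k_{\tau,j}\le d(2h(\rho)+c)$ for every $\tau$.
\end{lemma}

\begin{proof}
The Newton slopes are the valuations of the eigenvalues of a geometric Frobenius on $\WD(\rho)$, divided by $f_K$. A power of this element centralizes the finite image of inertia, so it is scalar on an irreducible constituent. For the second claim, $\bar k_{j+1}-\bar k_j\le2h(\rho)+c$, and all gaps are non-negative.
\end{proof}

\subsection{Potential slopes}
From now until the end of Section \ref{secdef}, $\rho$ is supercuspidal. Put $\Delta=\Gal(L/K)$. The submodules of $D$ stable under $\varphi$ and $\Delta$ correspond to the subrepresentations of $\WD(\rho)$ \cite[Proposition 4.1]{BS}. Hence the monodromy operator is zero, and $\varphi^{f_L}$ is a scalar by Schur's lemma.

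The module $D$ has one component for each embedding of $L_0$, and $\varphi$ permutes them cyclically. Since $\varphi^{f_L}$ is scalar, the powers of $\varphi$ identify all components, up to scalars, with one $n$-dimensional space $W$. Subspaces of $W$ correspond to $\varphi$-stable submodules of $D$, and $\End(W)=\End_\varphi(D)$. The group $\Delta$ acts projectively and irreducibly on $W$. Each $\sigma\colon L\to\Qp$ gives a Hodge filtration $\Fil_\sigma$ on $W$, and $\gamma\Fil_\sigma=\Fil_{\sigma\gamma^{-1}}$ for $\gamma\in\Delta$. Enlarging $L$ does not change $W$, the filtrations or the image of $\Delta$ in $\mathrm{PGL}(W)$.

\begin{defin}\label{partind}
We say that $\rho$ is \emph{partially induced} if, for some system of blocks and some $\sigma$, the filtration $\Fil_\sigma$ is preserved by a non-scalar endomorphism of $W$ that is scalar on each block.
\end{defin}

If $\rho$ is induced from a proper subgroup, it is partially induced. The converse holds for $n=2$ and $K=\Q_p$, since all the $\Fil_\sigma$ are then conjugate, hence all split by the two blocks.

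For a line $\ell\subset W$, let $k_\sigma(\ell)$ be the largest $i$ with $\ell\subset\Fil^i_\sigma$. Put
\[ s(\ell)=\nu_1-\frac1{[L:\Q_p]}\sum_\sigma k_\sigma(\ell),\qquad s(\rho)=\min_\ell s(\ell). \]
Clearly $s(\rho)\le\nu_1-\bar k_1\le h(\rho)$. Under Berger's equivalence \cite{Ber08}, the lines $\ell$ correspond to the saturated rank one submodules $\cR(\delta)$ of $D_\rig(\rho|_{G_L})$, and $s(\ell)=v_p(\delta(\varpi_L))/f_L$. So $s(\rho)$ is the potential slope of the introduction.

\begin{thm}\label{split}
Put $C=n(n+1)d\,s(\rho)$. There is a system of blocks such that, whenever $k_{\tau,j+1}-k_{\tau,j}>C$, the subspace $\Fil_\sigma^{k_{\tau,j+1}}$ is a sum of blocks for every $\sigma$ above $\tau$. Consequently $\rho$ is partially induced if some gap exceeds $C$, and induced from a character if all gaps do.
\end{thm}

\begin{proof}
Choose $\ell$ with $s(\ell)=s(\rho)$, and take the blocks given by Lemma \ref{comb}. Choose an embedding $\sigma_\tau$ above each $\tau$, and an integer $i_0$ below all the weights. The Newton slopes are all equal, so
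\[ \nu_1=\frac1{nd}\sum_{\tau,j}k_{\tau,j}=i_0+\frac1{nd}\sum_\tau\sum_{i>i_0}\dim\Fil^i_{\sigma_\tau}. \]
Moreover $k_\sigma(\ell)=i_0+\#\{i>i_0\mid\ell\subset\Fil^i_\sigma\}$. The proportion of $\sigma$ above $\tau$ with $\ell\subset\Fil^i_\sigma$ equals the proportion of lines of $\Omega$ contained in $\Fil^i_{\sigma_\tau}$. Therefore
\begin{equation}\label{formula}
s(\ell)=\frac1{nd}\sum_\tau\sum_{i\in\Z}e(\Fil^i_{\sigma_\tau}).
\end{equation}
All terms are non-negative, and $\Fil^i_{\sigma_\tau}$ is constant for $k_{\tau,j}<i\le k_{\tau,j+1}$. If this subspace is not a sum of blocks, Lemma \ref{comb} gives $k_{\tau,j+1}-k_{\tau,j}\le C$. This proves the first claim.

If a gap exceeds $C$, the corresponding step of $\Fil_\sigma$ is a proper non-zero sum of blocks. The projection onto it along the other blocks preserves $\Fil_\sigma$, so $\rho$ is partially induced. If all gaps exceed $C$, every $\Fil_\sigma$ is a complete flag made of sums of blocks. The blocks are then lines, and they decompose $D$ as a filtered $\varphi$-module over $L$. Hence $V$ is a direct sum of lines permuted transitively by $G_K$.
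\end{proof}

\begin{ex}\label{sharp}
Let $q=n+1$ be an odd prime, $p$ a primitive root modulo $q$, $K=\Q_p$, and $L$ the splitting field of $X^q-p$. Then $\Delta=\F_q\rtimes\F_q^\times$ acts irreducibly on the space $W$ of functions on $\F_q$ with sum zero. The line $\ell$ of vectors fixed by $\F_q^\times$ has $n+1$ conjugates. Fix $k\ge1$. Let $D=L_0\otimes W$, with its natural Frobenius multiplied by a scalar of valuation $k/n$. At one embedding, take the filtration with weights $0,\dots,0,k$ and $\Fil^k=\ell$; at the others, take its conjugates.

Weak admissibility can be tested on $\Delta$-stable subobjects, so it holds here. By \cite{CF}, $D$ comes from a supercuspidal $\rho$. Formula \eqref{formula} gives $s(\rho)=k/(n(n+1))$, so the gap $k$ equals $C$. Yet $\ell$ is not a block of any system, since it has more than $n$ conjugates. Thus the constant in Theorem \ref{split} cannot be lowered. For $n=2$, this $\rho$ is not induced.
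\end{ex}

\section{Deformations of potentially finite slope}\label{secdef}

Let $(A,\fm_A)$ be a finite-dimensional local $\Qp$-algebra, and $\rho_A$ a deformation of $\rho$ on a free $A$-module $V_A$. A bar denotes reduction modulo $\fm_A$.

\begin{defin}
We say that $\rho_A$ has \emph{potentially finite slope} if there are a finite extension $L/K$, a character $\eta\colon G_L\to1+\fm_A$, and $v\in V_A\otimes_{\Q_p}\bB_\cris$ with $\bar v\ne0$, such that $gv=\eta(g)v$ for all $g\in G_L$.
\end{defin}

This holds if $\rho_A$ becomes trianguline over a finite extension: take for $\eta$ the quotient of the first parameter by its reduction.

We write $w(\eta)=(w_\sigma(\eta))_\sigma\in L\otimes_{\Q_p}\fm_A$ for the Sen weight of $\eta$. It vanishes exactly when $\eta$ is de Rham, and every element of $L\otimes\fm_A$ occurs, by local class field theory. We also use Fontaine's functor $D_{\mathrm{pdR}}$ over $L$, for which see \cite[Sections 3.1--3.3]{BHS}. For each $\sigma$, it attaches to $V_A\otimes\bB_\dR$ a free $A$-module $D_{A,\sigma}$ lifting $W$, with a nilpotent endomorphism $\theta_\sigma$. The $\theta_\sigma$ all vanish if and only if $\rho_A$ is de Rham. For a character $\eta$ as above, $\theta_\sigma=w_\sigma(\eta)$ with a suitable choice of sign. The lattice $V_A\otimes\bB_\dR^+$ gives a $\theta_\sigma$-stable filtration of $D_{A,\sigma}$ by direct summands, lifting $\Fil_\sigma$.

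\begin{thm}\label{infloc}
For a supercuspidal $\rho$, the following are equivalent:
\begin{enumerate}
\item $\rho$ is not partially induced;
\item for every deformation $\rho_A$ of potentially finite slope, there is a character $\xi\colon G_K\to1+\fm_A$ such that $\rho_A\otimes\xi^{-1}$ is de Rham.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (i), and take $L,\eta,v$ as in the definition. We may enlarge $L$ so that it is Galois over $K$ and $\rho$ is crystalline over it. Choose a primitive idempotent $\iota$ of $L_0\otimes\Qp$ with $\iota\bar v\ne0$, and replace $v$ by $\sum_{i=0}^{f_L-1}\varphi^i(\iota v)$. Then $\bar v$ generates the submodule of $D$ attached to a line $\ell\subset W$.

For $\gamma\in G_K$, the group $G_L$ acts on $\gamma v$ through $\eta^\gamma\colon g\mapsto\eta(\gamma^{-1}g\gamma)$. Choose $\gamma_1,\dots,\gamma_n$ with $W=\bigoplus_j\gamma_j\ell$, and put $v_j=\gamma_jv$, $\eta_j=\eta^{\gamma_j}$. The $\bar v_j$ form a basis of $D$. As $\fm_A$ is nilpotent, the $v_j$ form a basis of $V_A\otimes\bB_\cris$ over $A\otimes\bB_\cris$.

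Write $\gamma v=\sum_jb_jv_j$. Then $G_L$ acts on $b_j$ through $\eta^\gamma/\eta_j$. If $\gamma\ell$ has non-zero projection to $\gamma_j\ell$, then $\bar b_j$ is a unit of $L_0\otimes\Qp$, so $b_j$ is a unit. In that case $\eta^\gamma/\eta_j$ is crystalline, and $w(\eta^\gamma)=w(\eta_j)$. It follows that, for every $a\in L\otimes\fm_A$,
\[ W_a:=\sum_{w(\eta^\gamma)=a}\gamma\ell=\bigoplus_{w(\eta_j)=a}\gamma_j\ell. \]
Since $w(\eta^\gamma)=\gamma w(\eta)$, the non-zero $W_a$ form a system of blocks. Moreover the basis $(v_j)$ decomposes $D_{A,\sigma}$ into free rank one summands lifting the $\gamma_j\ell$, and $\theta_\sigma$ acts on the $j$-th one as $w_\sigma(\eta_j)$.

Suppose that there is more than one block. For some $\sigma$, the ideal $I$ generated by the differences $w_\sigma(\eta_j)-w_\sigma(\eta_1)$ is then non-zero. The operator $\theta_\sigma-w_\sigma(\eta_1)$ defines an element of $\End(W)\otimes I/\fm_AI$. This element preserves $\Fil_\sigma$, because each step $M$ of the filtration on $D_{A,\sigma}$ is a direct summand, so that $M\cap ID_{A,\sigma}=IM$. Apply a non-zero linear form on $I/\fm_AI$. We obtain an endomorphism of $W$ that preserves $\Fil_\sigma$ and is scalar on each block. It is non-zero and kills $\gamma_1\ell$, which contradicts (i).

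So there is one block. Then $w(\eta)$ is $\Delta$-invariant, hence equal to $w(\xi)$ for a character $\xi\colon G_K\to1+\fm_A$. All the operators $\theta_\sigma$ of $\rho_A\otimes\xi^{-1}$ vanish, and (ii) follows.

Conversely, suppose that $\rho$ is partially induced. Let $\fz\subset\End(W)$ be the algebra of endomorphisms that are scalar on each block, and let $c_0\in\fz$ be a non-scalar element preserving $\Fil_{\sigma_0}$. With $\bB_e=\bB_\cris^{\varphi=1}$, we have $G_K$-equivariant inclusions $\fz\subset\End_\varphi(D)\subset\ad V\otimes\bB_e$. Let $c\in(L\otimes\fz)^\Delta=D_\dR(\fz)$ have component $c_0$ at $\sigma_0$, and component 0 at the embeddings not above $\sigma_0|_K$. Then $c\in\Fil^0D_\dR(\ad V)$.

The map $H^1(L,\Q_p)\to H^1(L,\bB_\dR)=L\log\chi_\cyc$ is onto: its source has dimension $[L:\Q_p]+1$ and its kernel is the unramified line. Tensoring with $\fz$ and taking $\Delta$-invariants, we find $z\in H^1(K,\fz)$ with image $c\log\chi_\cyc$ in $H^1(K,\ad V\otimes\bB_\dR)$. This image vanishes in $H^1(K,\ad V\otimes\bB_\dR/\bB_\dR^+)$. By the exact sequence $0\to\Q_p\to\bB_e\to\bB_\dR/\bB_\dR^+\to0$ of \cite{BK}, some $y\in H^1(K,\ad V)$ has the same image as $z$ in $H^1(K,\ad V\otimes\bB_e)$.

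Let $\rho_A$ be the deformation to $A=\Qp[\varepsilon]/(\varepsilon^2)$ defined by $y$. Then $V_A\otimes\bB_\cris$ is isomorphic to $A\otimes V\otimes\bB_\cris$ with the action twisted by $1+\varepsilon z$. Here $G_L$ acts through a character on any non-zero vector of $D$ belonging to one block. So $\rho_A$ has potentially finite slope. No twist of it is de Rham, because $c$ has non-zero trace-free part.
\end{proof}

\section{Families with complex multiplication}\label{seccm}

A remark in \cite[Section 6.3]{Con} suggests that the non-vanishing of $\Phi$ might follow from the other conditions in Definition \ref{deffam}. It does not.

\begin{prop}
For every $p$ there are a tame level $N$ and data $(U,t_U,\Phi,S)$, with $U$ the closed unit disc and all points of $S$ supercuspidal at $p$, satisfying all the conditions for an affinoid family except that $\Phi$ has one zero.
\end{prop}

\begin{proof}
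Let $M$ be an imaginary quadratic field in which $p$ is inert. Choose a Gr\"ossencharacter $\psi$ of $M$ of infinity type $(1,0)$ whose restriction to $\cO_{M,p}^\times$ is not Galois invariant. Choose $m\ge1$ such that $\lambda=\psi^m$ is unramified everywhere and its $p$-adic Galois character is congruent to 1 modulo $p^2$. For each integer $a\ge0$, the newform $f_a$ attached to $\psi\lambda^a$ has weight $2+am$, has the level of $f_0$, and is $p$-supercuspidal.

The formula $\lambda^a=\exp(a\log\lambda)$ interpolates the representations $\Ind_{G_M}^{G_\Q}(\psi\lambda^a)$ over $U$. The coordinate $a$ is recovered from the determinant by a logarithm, so $U$ is locally closed in the pseudodeformation space. Fix a finite extension of $M_p$ over which $f_0$ is crystalline, and a Frobenius eigenvalue $\varphi_0$ of $f_0$ over it. Since $\lambda(p\cO_M)=p^m$, there is a positive power $q$ of $p$ such that $\varphi_0q^a$ is a Frobenius eigenvalue of $f_a$ for every $a$.

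We construct integers $0<a_1<a_2<\cdots$ and polynomials $g_i\in\Z_p[X]$ with $g_i\equiv X\pmod p$ and $g_i(a_j)=q^{a_j}$ for $j\le i$. Start with $g_0=X$. By Hensel's lemma $g_i$ has a zero $z\in\Z_p$. It is not a zero of $P=\prod_{j\le i}(X-a_j)$. If the integer $a_{i+1}$ is large enough, and $p$-adically close enough to $z$, then
\[ c=\frac{q^{a_{i+1}}-g_i(a_{i+1})}{P(a_{i+1})}\in p^{i+1}\Z_p. \]
Put $g_{i+1}=g_i+cP$. The limit $g\in\Z_p\langle X\rangle$ is congruent to $X$ modulo $p$, so it has one zero in $U$. Take $\Phi=\varphi_0g$ and $S=\{a_i\}_i$.
\end{proof}

\section{Families of automorphic representations}\label{secglob}

\subsection{A classification in arbitrary rank}
Fix an isomorphism $\Qp\cong\C$ and a CM or totally real field $F$. A regular algebraic cuspidal representation $\pi$ of $\GL_n(\mathbb A_F)$ has a semisimple Galois representation $\rho_\pi$, unramified outside $p$ and the level \cite{HLTT}. We use the following compatibility.

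\begin{thm}[{\cite[Section 1.2]{AHTW}}]\label{lgc}
For $v\mid p$, the representation $\rho_{\pi,v}=\rho_\pi|_{G_{F_v}}$ is de Rham. Its weights at $\tau$ are the $\lambda_{\tau,j}+n-j$, where $\lambda$ is the weight of $\pi$. The semisimplification of $\WD(\rho_{\pi,v})$ is that of the Tate-normalized Langlands parameter of $\pi_v$.
\end{thm}

The cited theorem is for CM fields. The totally real case follows by a cuspidal base change to the compositum with an imaginary quadratic field in which $p$ splits. For polarizable $\pi$, the earlier \cite[Theorem 2.1.1]{BLGGT} suffices.

\begin{thm}\label{gln}
Let $\cS$ be a set of regular algebraic cuspidal representations of $\GL_n(\mathbb A_F)$ whose prime-to-$p$ conductors divide a fixed ideal. Assume that $\{\rho_\pi\}_{\pi\in\cS}$ is bounded, as it is for a uniformly convergent sequence.
\begin{enumerate}
\item Let $v\mid p$, and suppose that $h(\rho_{\pi,v})$ is bounded on $\cS$. Then $\cS$ is a finite union of subsets with the following property. There are a partition of $\{1,\dots,n\}$ into intervals $B_1,\dots,B_m$ and supercuspidal representations $\omega_i$ of $\GL_{\#B_i}(F_v)$ such that, on the subset, the cuspidal support of $\pi_v$ consists of unramified twists of the $\omega_i$, and $k_{\tau,j}-k_{\tau,j'}$ is constant for all $\tau\colon F_v\to\Qp$ and all $j,j'$ in the same interval.
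\item Suppose that $h(\rho_{\pi,v})$ is bounded for all $v\mid p$. Up to twist by algebraic Hecke characters, only finitely many $\pi\in\cS$ are essentially square-integrable at all $v\mid p$.
\item Suppose that, for all $v\mid p$, the $\pi_v$ are supercuspidal and $s(\rho_{\pi,v})$ is bounded. Apart from the twists of finitely many representations, every $\pi\in\cS$ has $\rho_{\pi,v}$ partially induced for some $v\mid p$.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition \ref{level}, finitely many types occur at each $v\mid p$. By Theorem \ref{lgc}, the conductors of the $\pi\in\cS$ are therefore bounded.

For (i), order the irreducible constituents of $\WD(\rho_{\pi,v})$ by increasing Newton slope. Their dimensions define the intervals $B_i$. An irreducible representation of the Weil group is determined up to unramified twist by its restriction to inertia. So, up to such twists, there are finitely many ordered lists of constituents. By Lemma \ref{isoclinic} with $c=0$, the gaps inside each interval take finitely many values. Partition $\cS$ according to these data.

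If $\pi_v$ is essentially square-integrable, consecutive Newton slopes differ by at most 1. So in (ii) all gaps are bounded, by Lemma \ref{isoclinic}. In (iii), all gaps are bounded for those $\pi$ that are nowhere partially induced, by Theorem \ref{split}. It remains to show that the members of $\cS$ with the same gaps as a given $\pi_0$ are finite in number up to twist.

Let $\Lambda$ be the group of infinity types of algebraic Hecke characters of $F$. It consists of the integer tuples $(a_\tau)_\tau$ such that $\prod_\tau\tau(u)^{a_\tau}$ is a root of unity for every unit $u$ of $F$. In particular it is saturated. The weights of $\pi$ and $\pi_0$ differ by a tuple $(a_\tau)_\tau$ independent of $j$. Comparing central characters gives $(na_\tau)_\tau\in\Lambda$, so $(a_\tau)_\tau\in\Lambda$. Fix Hecke characters whose infinity types form a basis of $\Lambda$. Twisting $\pi$ by a suitable product of their powers gives a representation with the weight of $\pi_0$ and bounded conductor. There are finitely many of these, by Harish-Chandra's finiteness theorem.
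\end{proof}

\subsection{Families of elliptic eigenforms}
We return to Definition \ref{deffam}, and identify eigenforms with their systems of eigenvalues. For a $p$-supercuspidal form, the Frobenius eigenvalue may be taken over any field of semistability, even one depending on the form. For the other forms we take it over some $\Q_p(\mu_{p^m})$. As in \cite{Con}, it is then unchanged by twisting with a Dirichlet character of $p$-power conductor. We count the trivial character among these.

Let $\mathfrak R$ be the rigid space of two-dimensional pseudorepresentations of $G_{\Q,Np}$. We view the reduced eigencurve $\cE$ of tame level $N$ as a closed subspace of $\mathfrak R\times\mathbb G_m$. It has dimension 1 and contains the eigenforms of finite slope, paired with their $U_p$-eigenvalues \cite{CM,Buz}. In (ii) below we take $U$ geometrically integral, as we may after enlarging the coefficient field and passing to a component in which $S$ remains dense.

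\begin{thm}\label{gl2}
For every $p$, a family has only finitely many $p$-supercuspidal members, and so does the set $S$ of an affinoid family. Moreover:
\begin{enumerate}
\item Up to finitely many terms, a family is a finite union of sequences, each of which is the twist, by one Dirichlet character of $p$-power conductor, of a sequence of classical points in an irreducible affinoid of $\cE$.
\item For an affinoid family, $U$ has dimension 1. After enlarging the coefficient field, there is a Dirichlet character $\delta$ of $p$-power conductor such that $(\delta^{-1}t_U,\Phi)$ maps $U$ into $\cE$.
\end{enumerate}
\end{thm}

\begin{proof}
In both cases the Galois representations form a bounded set, by Lemma \ref{cauchy} or by definition. By Proposition \ref{level}, finitely many types occur at $p$. So the newforms involved have bounded level, by local-global compatibility (\cite{Sai}, or \cite{DS} in weight 1). The chosen Frobenius eigenvalues have valuation at most some $h$, since they converge in $\C_p^\times$ or are values of a unit on an affinoid. Hence $\nu_1\le h$.

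Only finitely many of the newforms have weight at most $2h+2$. They account for finitely many terms of the sequence, or finitely many points of $S$, which we discard. In weight $k$, a $p$-supercuspidal form has $\nu_1=(k-1)/2$, and a twist of Steinberg has $\nu_1=(k-2)/2$. So every remaining form $f$ is a principal series at $p$. This proves the first claim.

The chosen eigenvalue $\varphi$ belongs to one of the two characters of this principal series. Let $\delta$ be the Dirichlet character of $p$-power conductor such that twisting by $\delta^{-1}$ makes that character unramified. Then $\varphi$ is the $U_p$-eigenvalue of an eigenform with pseudorepresentation $\delta^{-1}t_f$, so $(\delta^{-1}t_f,\varphi)\in\cE$. Finitely many $\delta$ occur, since finitely many types do.

In (i), the points with a given $\delta$ lie in an affinoid of $\mathfrak R\times\mathbb G_m$. Its intersection with $\cE$ is an affinoid, and has finitely many irreducible components. In (ii), one $\delta$ occurs on a dense subset of $U$. As $\cE$ is closed and $U$ is reduced, $(\delta^{-1}t_U,\Phi)$ factors through $\cE$. This map has finite fibers, so $\dim U=1$.
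\end{proof}

\subsection{Rigidity of a single eigenform}
Let $\pi$ be regular algebraic and cuspidal. We consider two settings:
\begin{enumerate}[label=(\alph*)]
\item $F$ is totally real and $n=2$.
\item $F$ is CM, $\pi$ is conjugate self-dual, and $\rho_\pi(G_{F(\mu_{p^\infty})})$ is enormous in the sense of \cite{NT}. Here we only consider deformations satisfying $\rho_A^c\cong\rho_A^\vee\otimes\chi_\cyc^{1-n}$.
\end{enumerate}
Deformations are assumed unramified outside a finite set. The two main theorems of \cite{NT} give $H^1_f(F,\ad\rho_\pi)=0$ in case (a) if $\pi$ is not CM, and $H^1_f(F^+,\ad\rho_\pi)=0$ in case (b). The local components of $\pi$ are generic, so these groups classify the first-order deformations that are de Rham at $p$ \cite[Section 1]{NT}.

\begin{thm}\label{infglob}
In either setting, suppose that $\rho_{\pi,v}$ is supercuspidal and not partially induced for every $v\mid p$. Let $A$ be a finite-dimensional local $\Qp$-algebra. Every deformation $\rho_A$ of $\rho_\pi$ that has potentially finite slope at all $v\mid p$ is a twist of the constant deformation by a character.
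\end{thm}

\begin{proof}
The representation $\rho_\pi$ is irreducible, since $\rho_{\pi,v}$ is. In case (a), $\pi$ is not CM, for otherwise $\rho_{\pi,v}$ would be induced.

The character $\det\rho_A/\det\rho_\pi$ has a unique $n$-th root with values in $1+\fm_A$. Twisting by its inverse preserves our hypotheses, so we may assume $\det\rho_A=\det\rho_\pi$. For $v\mid p$, Theorem \ref{infloc} gives a character $\xi$ such that $\rho_A|_{G_{F_v}}\otimes\xi^{-1}$ is de Rham. Taking determinants gives $w(\xi)=0$. Thus $\rho_A$ is de Rham at $p$.

We show that such a deformation is constant, by induction on $\dim A$. Let $I\subset\fm_A$ be an ideal of dimension 1. By induction, we may conjugate $\rho_A$ so that it is constant modulo $I$. It then takes values in $\GL_n(\Qp\oplus I)$, and defines a first-order deformation. This one is de Rham, being a subrepresentation of $\rho_A$. In case (b) it is conjugate self-dual, because its trace is and $\rho_\pi$ is irreducible. It is therefore trivial by \cite{NT}, and so is $\rho_A$.
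\end{proof}

\end{document}
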